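\documentclass[nofootinbib,twocolumn,prd]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\bea{\begin{eqnarray}}
\newcommand\eea{\end{eqnarray}}
\newcommand\g{\gamma}
\newcommand\one{\mathbf{1}}
\newcommand\RR[1]{\mathbf{#1}}
\newcommand\Rb[1]{\mathbf{\overline{#1}}}
\newcommand\CC{\mathbb C}
\newcommand\RE{\mathbb R}
\newcommand\HH{\mathbb H}

\begin{document}

\title{Chirality and the choice of group in unified theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent {\bf Abstract.} We classify the simple groups that unify the Lorentz and standard model groups with chiral families of spin $1/2$ fermions, allowing any representation and any embedding. Apart from three anomalous series of linear groups there are five, and of these only $SO(3,11)$ and $SO(7,7)$ allow an odd number of families. Among the five, $SO(3,11)$ alone has a ghost-free polynomial fermion action with the soldering form as the only order parameter. This action is essentially unique. It replaces the one proposed earlier for this group, which has no kinetic term when the fermions anticommute.
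\end{abstract}

\maketitle

\section{Introduction}

\noindent
The excess of families over mirror families cannot be changed by mass terms that respect the standard model group, so it tests a unified theory before anything is known about its dynamics~\cite{georgi}. In Grand Unified Theories (GUT) this test is the obstacle to placing several families in one spinor~\cite{wz}. Nonstandard embeddings and large representations might conceivably pass it, and they have been explored by computer for groups and representations of bounded size~\cite{fonseca}. The question is harder when the Lorentz group takes part in the unification, since handedness is then no longer preserved by the unified group. For $E_8$, with fermions in the adjoint, Distler and Garibaldi examined the embeddings without exotic spins and proved that none is chiral~\cite{dg}.

Our subject is the class of ``GraviGUT'' (GGUT) theories, in which the spin connection and the gauge fields are parts of one connection for a group $G$, broken by a soldering form~\cite{percacci,review}. Nesti and Percacci~\cite{np} showed that a Majorana-Weyl (MW) spinor of $SO(3,11)$ is exactly one $SO(10)$ family, whereas a Weyl spinor of $SO(1,13)$ gives two. They proposed a fermion action containing an auxiliary four-index tensor. They also argued, from the usual branching of spinors, that larger orthogonal groups would bring in mirrors.

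Several other candidates have been studied since. The group $SO(7,7)$ was advocated in~\cite{krasnov77,mn}. For the replication of families, $SO(1,21)$ was suggested in~\cite{cm}, and four and two families have recently been attributed to $SO(2,16)$ and $SO(1,17)$ respectively~\cite{sz1,sz2}. The groups $SL(2N,\CC)$ are considered in~\cite{chk}. These works start from a chosen group or series of groups. To our knowledge it has not been determined which simple groups and representations are possible.

We determine this in section II. For spin $1/2$ fermions the classification is complete. Except for the linear and unitary groups, the list of groups stays the same if one admits heavy fermions of arbitrary half-integer spin. In section III we show that the action of~\cite{np} does not propagate anticommuting fields. We then construct one that does, without the auxiliary tensor, and prove that its positivity singles out $SO(3,11)$. Section IV discusses the scope of the results.

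\section{Chiral Representations and GGUT}

\noindent
We do not distinguish groups with the same Lie algebra. Let $G$ be a real simple group. It is either a real form of a complex simple algebra $\mathfrak a$, or it is $\mathfrak a$ itself regarded as real. In the second case we call $G$ complex, and its complexification is $\mathfrak a\oplus\mathfrak a$. Let $H$, the product of the Lorentz group and the compact standard model group, be embedded in $G$ in any way.

The fermions are zero-forms in a finite dimensional real representation $R$ of $G$, possibly reducible, with complexification $R_\CC$. A complex multiplet counts as a real one of twice the dimension. In accordance with their statistics, we assume that $R$ contains only half-integer spins. A star denotes the dual of a representation and a bar its complex conjugate.

We use coordinates $x,y,z_1,\dots,z_5$, with $\sum_jz_j=0$, on the complexified Cartan subalgebra $\mathfrak t$ of $H$. The Lorentz spinors $(\RR2,\RR1)$ and $(\RR1,\RR2)$ have weights $\pm x$ and $\pm y$. The $z_j$ are the weights of a color triplet of hypercharge $-1/3$ plus a weak doublet of hypercharge $1/2$. We call this sum $\RR5$, without assuming that $G$ contains $SU(5)$. Characters $\chi$ are always restricted to $\mathfrak t$. For any complex representation $U$ of $H$,
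\be
\label{conj}
\chi_{\bar U}(x,y,z)=\chi_U(y,x,-z)\,.
\ee

Fields that can be given an $H$-invariant mass carry a nondegenerate invariant bilinear form, so they form a self-dual representation. They therefore drop out of the index
\be
I_R=\chi_{R}-\chi_{R^*}\,.
\ee
One family is $(\RR2,\RR1)\otimes F\,\oplus\,(\RR1,\RR2)\otimes F^*$, where $F=\Lambda^{\rm even}\RR5$ and $F^*=\Lambda^{\rm odd}\RR5$. Its index factorizes:
\bea
I_0&=&(2\cosh x-2\cosh y)\prod_{j=1}^5(1-e^{z_j})\nonumber\\
&=&\prod_{i=1}^7 2\sinh\frac{u_i}{2}\,,
\label{I0}
\eea
with $u=(x+y,\,y-x,\,z_1,\dots,z_5)$. If $R$ consists of $n$ families and of fields that can be made heavy, then
\be
\label{cond}
I_R=n\,I_0\,,\qquad n\neq0\,,
\ee
where negative $n$ counts mirror families. We will prove two statements about this equation.

\medskip
\noindent{\bf (A)} {\it Suppose that (\ref{cond}) holds and that $\mathfrak a$ is not of the form $sl(K,\CC)$. Then $G$ is one of}
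\bea
&SO(3,11)\,,\quad SO(7,7)\,,&\nonumber\\
&SO(1,13)\,,\quad SO(5,9)\,,\quad SO(14,\CC)\,,&
\label{five}
\eea
{\it and its vector representation decomposes under $H$ as}
\be
\label{vec}
V=(\RR2,\RR2)\oplus\RR5\oplus\Rb5\,.
\ee
{\it For the groups in the second line $n$ is even. If $R$ is irreducible and $G$ is not complex, $R$ is a chiral spinor, with $|n|=1$ in the first line and $|n|=2$ in the second.}

\medskip
\noindent{\bf (B)} {\it Suppose that (\ref{cond}) holds, with $G$ any simple group, and that $R$ contains only spin $1/2$. Then $R=kR_0\oplus k'R_0^*$ with $k\neq k'$, where $R_0$ is one of the following, with $n_0$ families:}
$$
\begin{array}{lccc}
G&R_0&\dim_\RE R_0&n_0\\ \hline
SO(3,11),\ SO(7,7)&\text{MW}&64&1\\
SO(1,13),\ SO(5,9)&\text{Weyl}&128&2\\
SO(14,\CC)&\text{Weyl}&128&2\\ \hline
SL(2N,\CC),\ SL(4N,\RE)&\text{defining}&4N&\text{any}\\
SL(2N,\HH)&\text{defining}&8N&\text{even}
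\end{array}
$$
{\it In the last two rows $G$ always has a compact subgroup that commutes with the Lorentz group and has a triangle anomaly. In the first three it has none.}

\medskip

We begin by restricting $\mathfrak a$. Since $I_R\ne0$, it must have representations that are not self-dual. This leaves $sl(K,\CC)$, $E_6$, and $so(2r,\CC)$ with $r\geq5$ odd~\cite{slansky}.

Let $h\in\mathfrak t$ be the point $x=y=1$, $z=0$, which is twice a component of the spin. As in~\cite{dg} we consider the rotation by $2\pi$, $\epsilon=\exp(i\pi h)$, taken in the simply connected complexification of $G$. It obeys $\epsilon^2=1$ and acts as $-1$ on $R_\CC$. The Lie algebra acts faithfully on $R_\CC$, so $\epsilon$ is a central element of order two. The centers of $E_6$ and $E_6\times E_6$ have odd order, which excludes $E_6$.

Take next $\mathfrak a=so(2r,\CC)$ with $r$ odd. Let $V=\CC^{2r}$ be the vector representation of $G$, and let $\pm w_1,\dots,\pm w_r$ be its weights on $\mathfrak t$. They are linear functions of $x,y,z$ which encode the unknown embedding. The irreducible representation $U_\lambda$ has highest weight $\lambda_1\geq\dots\geq\lambda_{r-1}\geq|\lambda_r|$, and its dual is obtained by reversing the sign of $\lambda_r$. For $\lambda_r>0$,
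\be
\label{gkrs}
\chi_{U_\lambda}-\chi_{U_\lambda^*}=P\,\beta_\lambda\,,\qquad
P=\prod_{i=1}^r2\sinh\frac{w_i}2\,,
\ee
where $\beta_\lambda$ is the character of $so(2r+1,\CC)$ with highest weight $(\lambda_1-\frac12,\dots,\lambda_r-\frac12)$. This is a case of an identity of Gross, Kostant, Ramond and Sternberg~\cite{gkrs}; a short derivation is recalled in the Appendix.

If $G$ is a real form, it follows that
\be
\label{Pf}
I_R=Pf\,,
\ee
where $f$ is an integer combination of characters. If $G$ is complex, the constituents of $R_\CC$ have the form $U\otimes\bar U'$ with $U$, $U'$ holomorphic. Each contributes
$$
(\chi_U-\chi_{U^*})\chi_{\bar U'}+\chi_{U^*}(\chi_{\bar U'}-\chi_{\bar U'^*})\,,
$$
so that $I_R=Pf+\bar Pf'$, with $\bar P(x,y,z)=P(y,x,-z)$.

In either case $I_R$ vanishes at the origin at least to order $r$, and it vanishes identically if some $w_i$ is zero. By (\ref{I0}), $I_0$ vanishes exactly to order seven. Hence $r$ is $5$ or $7$, and $V$ has no zero weight.

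We can now find the embedding. Write $V=\bigoplus_L L\otimes M_L$, where the $L$ are inequivalent irreducible Lorentz representations and the standard model group acts on $M_L$. Each $L$ is self-dual, so the quadratic form is nondegenerate on each summand. There it is the product of invariant forms on $L$ and on $M_L$.

The central element $\epsilon$ acts on $V$ as $\pm1$. If the sign were negative, every $L$ would have half-integer spin and be symplectic, and so every $M_L$ would be symplectic too. Then $\dim V$ would be divisible by four, which $10$ and $14$ are not. Thus all the $L$ have integer spin, the nontrivial ones have dimension at least three, and all the $M_L$ are orthogonal.

A nontrivial orthogonal representation of $SU(3)$ has dimension at least six. Since $3\cdot6>14$, color acts only on the space $M_0$ of Lorentz singlets. The rest of $V$ then has dimension at most eight. A nontrivial orthogonal representation of $SU(2)$ has dimension at least three, and $3\cdot3>8$, so weak isospin also acts only on $M_0$.

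If some constituent of $M_0$ is charged under both groups, then $\dim M_0\geq12$. Otherwise $\dim M_0\geq6+3$. The complement of $M_0$ therefore has dimension between $3$ and $2r-9$. This forces $r=7$, and the complement is a single $L$ of dimension at most five, neutral under the standard model. The candidates are $(\RR3,\RR1)$, $(\RR5,\RR1)$, their conjugates, and $(\RR2,\RR2)$. Only the last has no zero weight.

Thus, up to signs, $w_1=u_1$ and $w_2=u_2$, while $w_3,\dots,w_7$ depend only on $z$. The substitution in (\ref{conj}) reverses exactly six of the $w_i$, which is a Weyl transformation of $so(14,\CC)$. So $\chi_{\bar U}=\chi_U$ on $\mathfrak t$ and $\bar P=P$, and (\ref{Pf}) holds for complex $G$ as well.

The terms of degree seven in (\ref{cond}) now give
\be
f(0)\prod_{i=1}^7w_i=n\prod_{i=1}^7u_i\,.
\ee
By unique factorization of polynomials, $w_{j+2}=c_jz_j$ after reordering, with $c_j\neq0$. Each $z_j$ equals one on some coroot of $SU(3)$ or $SU(2)$, and weights are integers on coroots, so $c_j$ is an integer. If $|c_j|>1$, then $P$ vanishes on the hyperplane $z_j=2\pi i/c_j$. The function $I_0$ does not vanish identically there, because no two of the $u_i$ are proportional. This contradicts $Pf=nI_0$. Hence $c_j=\pm1$, which proves (\ref{vec}). With a suitable naming of the two chiral spinors we have
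\be
\label{fn}
P=I_0\,,\qquad f=n\quad\text{on }\mathfrak t\,.
\ee

The real forms of $so(14,\CC)$ are $SO(p,q)$ and $SO^*(14)$. For the latter, $V$ has an invariant antilinear map of square $-1$. It would preserve the single copy of $(\RR2,\RR2)$, which Schur's lemma forbids because that representation is real.

For $SO(p,q)$, equation (\ref{vec}) splits the real vector space into the orthogonal sum of Minkowski space, a color space $\RE^6$ and a weak space $\RE^4$. The last two are irreducible under a compact group, so the metric is definite on each. Let the three spatial directions be negative and the time direction positive. The four choices of sign on $\RE^6$ and $\RE^4$ give the signatures
\be
\label{sig}
(3,11)\,,\quad(7,7)\,,\quad(9,5)\,,\quad(13,1)\,.
\ee
This proves (\ref{five}).

It remains to count families. Since $\epsilon$ is $+1$ on $V$ and $-1$ on $R$, for the real forms every constituent of $R_\CC$ has half-integer $\lambda$. The chiral spinors are real for $p-q\equiv0$ and quaternionic for $p-q\equiv4$ mod 8~\cite{lm}. The other fundamental representations are exterior powers of $V$ and are real.

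Now $U_\lambda$ is the highest component of a product of fundamental representations, where it occurs once, so it inherits their antilinear structure. For half-integer $\lambda$ the product contains an odd number of spinors. Hence $U_\lambda$ is real for the first two signatures in (\ref{sig}) and quaternionic for the last two. Quaternionic constituents of $R_\CC$ have even multiplicity, and so $n=f(0)$ is even in those two cases.

For $SO(14,\CC)$ the constituents $U\otimes\bar U'$ and $U'\otimes\bar U$ occur equally often and have the same character on $\mathfrak t$. They are distinct, since $\epsilon=+1$ on $U\otimes\bar U$. Again $n$ is even.

Finally, let $R$ be irreducible and $G$ one of the four real forms. Then $R_\CC$ is $U_\lambda$ or $2U_\lambda$, and after passing to the dual if necessary $f$ is $\beta_\lambda$ or $2\beta_\lambda$. A character is a sum of exponentials with positive coefficients. By (\ref{fn}) it is constant on $\mathfrak t$, so all its weights vanish there. The nonzero element $h$ of the simple algebra $so(15,\CC)$ then acts trivially, so the whole representation is trivial. Thus $\lambda=(\frac12,\dots,\frac12)$ and $\beta_\lambda=1$. This completes the proof of (A).

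\medskip

For (B), the eigenvalues of $h$ on $R_\CC$ must all be $\pm1$. In the five orthogonal cases $h$ is conjugate to $(2,0,\dots,0)$, so its largest eigenvalue on $U_\lambda$ is $2\lambda_1$. This equals one only for the chiral spinors. On a product $U\otimes\bar U'$ the largest eigenvalues add, so one factor is trivial. This gives the first three rows of the table. The centralizer of the Lorentz group is here $so(10,\CC)$ or one of its real forms. It has no symmetric cubic invariant, and hence no triangle anomaly.

Now let $\mathfrak a=sl(K,\CC)$, with defining representation $V$. The element $\epsilon$ must be $-1$ on $V$, since otherwise it would act trivially on $R$. The eigenvalues $h_1\geq\dots\geq h_K$ of $h$ on $V$ are thus odd integers, symmetric about zero. The fundamental weights satisfy
\be
\omega_j(h)=h_1+\dots+h_j\geq\min(j,K-j)\,.
\ee
A highest weight with $\lambda(h)=1$ can therefore only be $\omega_1$ or $\omega_{K-1}$. Products $U\otimes\bar U'$ with two nontrivial factors are excluded as before. So $R_\CC$ is a sum of copies of $V$, $V^*$ and their conjugates, and
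\be
V=(\RR2,\RR1)\otimes M\,\oplus\,(\RR1,\RR2)\otimes M'\,.
\ee

For $SU(p,q)$ one has $\bar V=V^*$, so $R$ is self-dual and (\ref{cond}) fails. For $SL(K,\RE)$ and $SL(K/2,\HH)$ the invariant antilinear map of $V$ exchanges the two summands, so $M'=\bar M$ and $K=4N$. For $SL(K,\CC)$ we have $K=2N$. These are the last two rows of the table, and $I_R=(k-k')I_{R_0}$ requires $k\neq k'$.

Color acts nontrivially on $M$ or on $M'$. Replacing $V$ by $\bar V$ if necessary, we may assume $\dim M\geq3$. The group $SU(M)$ lies in $G$ and commutes with the Lorentz group. It acts on $M'$ by the conjugate matrices in the real and quaternionic cases, and trivially in the complex case. The left-handed fermions of $R_0$ that are charged under it form one copy of $M$, or two in the quaternionic case. Its cubic anomaly is thus a nonzero multiple of $k-k'$. This proves (B).

All the rows are realized. The first three follow from the known branching $\RR{64}\to(\RR2,\RR{16})\oplus(\Rb2,\Rb{16})$~\cite{percacci,np}. For the others, any $N$ Weyl fermions making up complete families define an embedding of $H$ in $SL(2N,\CC)$, which is a subgroup of both $SL(4N,\RE)$ and $SL(2N,\HH)$.

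\medskip

The physical content of the argument is that the dimension fourteen can be read off from the observed fermions. Their index (\ref{I0}) has seven factors, while the index of any representation of $SO(2r)$ has at least $r$. Neither $SO(10)$ nor the spinor representation was assumed.

In particular no representation of $SO(2,16)$, $SO(1,17)$ or $SO(1,21)$ satisfies (\ref{cond}), for any embedding. With the embeddings used in~\cite{sz1,sz2} the vector has zero weights, so the index vanishes identically. The families counted there must be accompanied by mirrors, unless one imposes a projection that is not invariant under $G$.

Three families do fit into one irreducible spin $1/2$ multiplet, for instance the defining representation of $SL(96,\CC)$. By (B), every such example has an anomalous gauge group.

\section{Dynamics}

\noindent
A fermion action that remains meaningful in the symmetric phase cannot contain the inverse of the soldering form $\theta^i$. We first examine the existing proposal for $SO(3,11)$, and then look for all actions that use no further order parameter.

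We follow the index conventions of~\cite{np}: $m,n=1,\dots,4$ are Lorentz indices, $4$ is the time direction, and $a,b=5,\dots,14$. The gamma matrices can be taken real, with $\g_1,\g_2,\g_3$ antisymmetric and the others symmetric. The invariant bilinear form is $C=\g_1\g_2\g_3$, and the Appendix shows that
\be
\label{sym}
(C\g_i)^t=-C\g_i\,,\qquad (C\g_{ijk})^t=C\g_{ijk}\,,
\ee
where $\g_{ijk}$ is the antisymmetrized product. A MW spinor $\psi$ has $64$ real components, and $D=d+\frac14A^{ij}\g_{ij}$.

The action proposed in~\cite{np}, and taken up in~\cite{mn}, is
\be
\label{old}
\int\psi^tC\g^iD\psi\wedge\theta^j\wedge\theta^k\wedge\theta^\ell\,\phi_{ijk\ell}\,.
\ee
For commuting components it yields the Weyl equation, as does the analogous $SO(7,7)$ bilinear of~\cite{krasnov77}. For anticommuting components, however, the first of (\ref{sym}) gives
\be
\psi^tC\g^iD\psi=\tfrac12D(\psi^tC\g^i\psi)\,.
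\ee
After an integration by parts, (\ref{old}) contains no derivative of $\psi$. In the flat vacuum it is a surface term.

Using several multiplets does not help. An antisymmetric flavor matrix $Z$ gives a nonzero kinetic term, but the coefficient $Z\otimes C\g^4$ of the time derivative is traceless. It is therefore indefinite, which implies ghosts.

\medskip

Let now $G$ be any of the groups (\ref{five}), with $R$ as in (B) and $\theta$ in the vector representation. Consider all $G$-invariant four-forms that are quadratic in the anticommuting field $\psi$ and are built, with constant coefficients, from wedge products of $\psi$, $D\psi$, $\theta$, the torsion $D\theta$ and the curvature. Absorbing a mass scale into $\theta$, we take the vacuum
\be
\label{vac}
A=0\,,\qquad\theta^m=dx^m\,,\qquad\theta^a=0\,.
\ee

\noindent{\bf (C)} {\it An action of this class in which all the fermions propagate in the vacuum (\ref{vac}), and none is a ghost, exists only for $G=SO(3,11)$. Its kinetic part is a sum, over the MW multiplets, of}
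\be
\label{new}
{\cal S}=\frac{i}{12}\int\psi^tC\g_{ijk}D\psi\wedge\theta^i\wedge\theta^j\wedge\theta^k\,,
\ee
{\it up to linear field redefinitions, surface terms and terms containing torsion or curvature.}

\medskip

To prove this, note that the only terms without torsion or curvature have the forms $\psi\psi\,\theta^4$, $\psi D\psi\,\theta^3$ and $D\psi D\psi\,\theta^2$, where the exponents count factors of $\theta$. The first has no derivatives. The last turns into torsion and curvature terms on integration by parts.

The middle one is specified by an invariant alternating trilinear map ${\cal K}$ from vectors to bilinear forms on $R$. The antisymmetric part of these bilinear forms gives a surface term plus torsion terms, so we may take them symmetric. In the vacuum the time derivative then appears in the combination
\be
\tfrac i2\,\psi^t{\cal K}_0\,\partial_4\psi\,,\qquad {\cal K}_0={\cal K}(v_1,v_2,v_3)\,,
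\ee
where $v_1,v_2,v_3$ are the spatial basis vectors of Minkowski space inside $V$.

All the fermions propagate when ${\cal K}_0$ is invertible. The canonical anticommutator is then
\be
\{\psi_\alpha({\bf x}),\psi_\beta({\bf x}')\}=({\cal K}_0^{-1})_{\alpha\beta}\,\delta({\bf x}-{\bf x}')\,.
\ee
The fields are hermitian, so the absence of negative norms requires ${\cal K}_0$ to be positive definite.

The form ${\cal K}_0$ is invariant under the subgroup that fixes $v_1,v_2,v_3$. This subgroup acts faithfully on $R$, so it must be compact. It is the orthogonal group of the eleven remaining directions, namely time and the ten internal ones. For the signatures (\ref{sig}) it is respectively
\be
SO(11)\,,\quad SO(4,7)\,,\quad SO(6,5)\,,\quad SO(10,1)\,,
\ee
and for $SO(14,\CC)$ it is $SO(11,\CC)$. Only $G=SO(3,11)$ passes the test.

For this group, the bilinear forms on a chiral spinor are spanned by $C\g_{i_1\dots i_p}$ with $p=1,3,5,7$. Those pairing opposite chiralities have $p=0,2,4,6$. The three-form thus occurs once, and only between spinors of equal chirality. Hence ${\cal K}_{ijk}=Z\otimes C\g_{ijk}$ in each chirality, with $Z$ a real symmetric flavor matrix. Since
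\be
C\g_{123}=C^2=\one\,,
\ee
we have ${\cal K}_0=Z\otimes\one$. This is positive exactly when $Z$ is, and a change of flavor basis then sets $Z=\one$. We obtain (\ref{new}), which proves (C).

\medskip

We now check that (\ref{new}) has the correct broken phase. In the unitary gauge $\theta^a=0$ and $\theta^m=e^m$ is a vierbein. Write $D\psi=e^mD_m\psi$ and $e^4\wedge e^1\wedge e^2\wedge e^3=|e|\,d^4x$, and define $\alpha_s=\g_s\g_4$ for $s=1,2,3$. From $C\g_{123}=\one$, and from $C\g_{423}=-\alpha_1$ with its cyclic permutations, we find
\be
\label{red}
{\cal S}=\frac i2\int d^4x\,|e|\;\psi^t\Big(D_4+\sum_s\alpha_sD_s\Big)\psi\,.
\ee
The operator in parentheses is $\g_4\g^mD_m$.

Split $D_m=\nabla_m+\frac12A_m^{na}\g_n\g_a$, where $\nabla$ contains the Lorentz and $SO(10)$ connections. In the Appendix we combine the components of $\psi$ into a complex spinor $\eta$ in the $(\RR2,\RR{16})$, on which the $\alpha_s$ act as Pauli matrices. With $\sigma^m=(\sigma_s,\one)$, equation (\ref{red}) becomes
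\bea
{\cal S}&=&\int d^4x\,|e|\,\Big[\frac i2\Big(\eta^\dagger\sigma^m\nabla_m\eta-(\nabla_m\eta)^\dagger\sigma^m\eta\Big)\nonumber\\
&&\qquad\qquad\quad+\frac i4A_m^{ma}\,\psi^t\g_4\g_a\psi\Big]\,.
\label{weyl}
\eea
The first line is the action of one anticommuting $SO(10)$ family, minimally coupled to gravity and to the gauge fields.

In the second line we used the fact that $\g_4\g_m\g_n\g_a$ is symmetric for $m\neq n$, so that its bilinear vanishes. Of the $160$ mixed components of the connection, only the ten traces $A_m^{ma}$ couple to the fermions. They do so like a real scalar in the $\RR{10}$ with a flavor-universal Yukawa coupling. The spin-dependent vertex found in~\cite{np} is absent.

\section{Summary and Outlook}

\noindent
The group $SO(3,11)$ was introduced in~\cite{np} as an example of chiral unification with gravity. We have shown that it can be derived. Among all simple groups, an odd number of spin $1/2$ families and the absence of triangle anomalies leave only $SO(3,11)$ and $SO(7,7)$. They also force the standard embedding and MW multiplets. A positive polynomial kinetic term built from the soldering form then excludes $SO(7,7)$ and fixes the action to be (\ref{new}). The signature has a direct meaning: positivity requires time and the ten internal directions to be rotated by a compact $SO(11)$. Three families need at least three multiplets.

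The classification has definite limits. It concerns simple groups, and elementary fermions that are zero-forms in finite dimensional representations. It says nothing against removing mirrors by strong dynamics~\cite{wz,bz}, or against composite families~\cite{chk}. When $\mathfrak a=sl(K,\CC)$ we have not classified multiplets containing spins above $1/2$, nor considered cancelling the anomaly by a Wess-Zumino term in the broken phase. Statement (C) refers to the class of actions specified there; with more order parameters, or with the inverse metric, other kinetic terms can be written.

We have not addressed the bosonic action, or the dynamical origin of the vacuum (\ref{vac}). The fermions now demand less of that sector, since there is no tensor $\phi_{ijk\ell}$ whose expectation value has to be generated and aligned with the soldering form. Whether the scalar $A_m^{ma}$ in (\ref{weyl}) can be light enough to take part in electroweak breaking depends on that action as well.

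\section{Appendix}

\noindent
To derive (\ref{gkrs}), put $\rho_j=r-j$ and $l_j=\lambda_j+\rho_j$, and define the $r\times r$ determinants
$$
c(l)=\det\big(2\cosh l_jw_i\big)\,,\quad s(l)=\det\big(2\sinh l_jw_i\big)\,.
$$
Let $\delta=(\frac12,\dots,\frac12)$. Weyl's character formulas for $so(2r,\CC)$ and $so(2r+1,\CC)$ read~\cite{fh}
\be
\chi_{U_\lambda}=\frac{c(l)+s(l)}{c(\rho)}\,,\qquad
\beta_\lambda=\frac{s(l)}{s(\rho+\delta)}\,.
\ee
Reversing $\lambda_r=l_r$ preserves $c(l)$ and reverses $s(l)$. The left side of (\ref{gkrs}) is therefore $2s(l)/c(\rho)$. For $\lambda=\delta$ this is the difference of the two chiral spinor characters, which is $P$. The ratio of the two expressions is $\beta_\lambda$.

\medskip

We next collect the spinor algebra used in section III. The real Clifford algebra with three generators of square $-1$ and eleven of square $+1$ is the algebra of real $128\times128$ matrices~\cite{lm}. The $\g_i$ generate a finite group, so they can be taken orthogonal. Those of square $-1$ are then antisymmetric and the others symmetric. The product $\hat\g=\g_1\cdots\g_{14}$ is a symmetric involution, and its eigenspaces are the two MW representations.

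The matrix $C=\g_1\g_2\g_3$ is also a symmetric involution. It commutes with $\g_1,\g_2,\g_3$ and anticommutes with the rest, so that
\be
\g_i^tC=-C\g_i\,.
\ee
This is the first of (\ref{sym}). Applied twice, it shows that $C$ is invariant. Applied three times, it gives $(C\g_{ijk})^t=-C\g_{kji}=C\g_{ijk}$. The only other independent invariant form is $C\hat\g$, which gives the same bilinears on a chiral spinor up to a sign.

The $\alpha_s$ are symmetric anticommuting involutions. Their product
\be
J=\alpha_1\alpha_2\alpha_3=-\g_1\g_2\g_3\g_4
\ee
is orthogonal and has square $-\one$. This is the complex structure used in~\cite{krasnov113}. It commutes with $\hat\g$, $\g_{mn}$ and $\g_{ab}$, and anticommutes with $\g_m\g_a$.

Letting $J$ act as $i$ turns a MW space into $\CC^{32}$. The $\alpha_s$ become hermitian matrices with $\alpha_1\alpha_2\alpha_3=i$, so that $\alpha_s=\sigma_s\otimes\one_{16}$ in a suitable orthonormal basis. The $\g_{ab}$ act on the second factor. The condition $\hat\g=\pm1$ gives $\g_5\cdots\g_{14}=\pm i$, so this factor is a chiral spinor of $SO(10)$, in agreement with~\cite{np}.

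Set $\psi=\sqrt2\,({\rm Re}\,\eta,{\rm Im}\,\eta)$. For a hermitian matrix $X$ on $\CC^{32}$ and anticommuting fields,
\be
\psi^tX\psi'=\eta^\dagger X\eta'+\eta^tX^t\bar\eta'
=\eta^\dagger X\eta'-\eta'^\dagger X\eta\,.
\ee
Taking $X=\sigma^m$ and $\psi'=\nabla_m\psi$ gives the first line of (\ref{weyl}).

\end{document}
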